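\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ito}{It\^{o}}
\newcommand{\Sch}{Schr\"odinger}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[One-time uncertainty principle for stochastic \Sch\ equations]
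{A one-time uncertainty principle and unique continuation property for
stochastic \Sch\ equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hardy uncertainty principle, unique continuation, stochastic \Sch\ equation}
\subjclass[2020]{35B60, 35Q41, 35Q55, 60H15}

\begin{abstract}
We prove that \Sch\ evolutions with space-dependent multiplicative noise obey an
uncertainty principle at a single time: almost surely, a nonzero solution cannot
decay faster than $e^{-C|x|\log|x|}$. This order is optimal, and for homogeneous
noise we find the sharp constant in mean square. For nondegenerate noise we also
show that two different solutions of the nonlinear equation differ almost
everywhere at each given positive time.
\end{abstract}

\maketitle

\section{Introduction}

Unique continuation theorems say how little of a solution has to be observed in
order to determine it. For stochastic equations they are closely tied to
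observability and control; see \cite{Zhang} for the parabolic case and \cite{Lu}
for the \Sch\ case.

This paper deals with the equation
\begin{equation}\label{eq:main}
\begin{cases}
du=i\big(\Delta u+V(t,x)u\big)\,dt+i\sum_j G_j(x)u\circ dW_j(t),
\quad (t,x)\in(0,T]\times\R^n,\\
u(0)=u_0,
\end{cases}
\end{equation}
which describes a quantum particle in the random potential $V+\sum_jG_j\dot W_j$.
We ask how fast a nonzero solution can decay in space, and where it can vanish.

Without noise, the first question goes back to Hardy \cite{Hardy}. For the
unitary Fourier transform his theorem reads:

\textit{If $f(x)=O(e^{-\alpha|x|^2})$, $\hat f(\xi)=O(e^{-\beta|\xi|^2})$ with
$\alpha,\beta>0$ and $4\alpha\beta>1$, then $f\equiv0$.}

Escauriaza, Kenig, Ponce and Vega \cite{EKPV08,EKPV10} turned this into a theorem
on solutions of $\partial_tu=i(\Delta u+Vu)$. If $V$ is bounded and, for
instance, tends to zero uniformly as $|x|\to\infty$, then
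\begin{equation}\label{eq:EKPV}
e^{\alpha|x|^2}u(0),\ e^{\beta|x|^2}u(T)\in L^2(\R^n)\ \text{ and }\
16\alpha\beta T^2>1\ \Longrightarrow\ u\equiv0 .
\end{equation}
They also found the sharp result for the heat equation \cite{EKPV16}. There are
versions for solutions supported in a half-space and for nonlinear equations
\cite{IK,KPV03,KPV14}, for the lattice \cite{FV,JLMP}, and for magnetic fields
and curved spaces \cite{FSWZZ,MSZ}; see the survey \cite{FM}. The \Sch\ results
all use information at more than one time. This cannot be avoided, because the
equation is reversible and $u(T)$ may be any function.

Fern\'andez-Bertolin and Zhong \cite{FZ} brought noise into this circle of ideas.
For the stochastic heat equation they derived uniqueness from Gaussian decay in
mean square, assuming that the noise is small and that the coefficients vanish at
infinity. They asked for the sharp rate of decay in the presence of noise, and
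they expected a similar theorem for \Sch\ evolutions. For decaying coefficients,
the literal mean square analogue of \eqref{eq:EKPV} follows by applying it to
$\E u$, but the average does not see what the fluctuations do. We show that as
soon as the noise depends on $x$ the answer is of another kind. One time is
enough, the critical decay is $e^{-C|x|\log|x|}$ rather than Gaussian, and no
smallness or decay of the coefficients is needed.

We work under the following hypothesis.

\begin{assumption}\label{as}
The datum $u_0\in L^2(\R^n)$ and the coefficients are deterministic, and
\begin{itemize}
\item[(1)] $V:[0,T]\times\R^n\to\C$ is measurable and bounded;
\item[(2)] $G=(G_j)$ is a finite or countable family of real functions, and the
map $G:\R^n\to\ell^2$ is bounded and continuous.
\end{itemize}
\end{assumption}

Let us fix the notation. The $W_j$ are independent standard Wiener processes on a
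filtered probability space satisfying the usual conditions. We write
$(\cdot,\cdot)$ for the inner product of $L^2(\R^n)$, linear in the first
argument, $\|\cdot\|$ for its norm, and $B_R=\{|x|<R\}$. We put
$M=\|V\|_\infty$ and $q=\sum_jG_j^2$. The space $C_b^\infty$ consists of the
smooth functions that are bounded together with all their derivatives.

\begin{definition}\label{def}
A solution of \eqref{eq:main} is an adapted process $u$ with paths in
$C([0,T];L^2(\R^n))$ such that, almost surely, for all $t\in[0,T]$,
\[
u(t)=e^{it\Delta}u_0+\int_0^te^{i(t-s)\Delta}\big(iV-\tfrac12q\big)u\,ds
+i\sum_j\int_0^te^{i(t-s)\Delta}G_ju\,dW_j .
\]
\end{definition}

There is exactly one solution \cite[Chapter 7]{DZ}. Since $V$ may be complex, the
\Ito\ form of \eqref{eq:main} is included. Our main result is the following.

\begin{theorem}\label{th:main}
Let Assumption \ref{as} hold, let $G:\R^n\to\ell^2$ be Lipschitz, and let
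$\Gamma\subset\R^n\setminus\{0\}$ be an open cone with vertex at the origin.
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] for almost every $x$, the linear span of the vectors $\nabla G_j(x)$
meets $\Gamma$;
\item[(b)] $\Gamma=\R^n\setminus\{0\}$, $V$ does not depend on $t$, and $G$ is a
finite family in $C^\infty_b$ whose members are not all constant.
\end{itemize}
If $u_0\ne0$, then there are almost surely finite $C$ and $R_0$ such that
\begin{equation}\label{eq:lower}
\|u(T)\|_{L^2(\Gamma\setminus B_R)}\ge e^{-CR\log R}\quad\text{for all }R\ge R_0 .
\end{equation}
In particular, if $e^{\gamma|x|^p}u(T)\in L^2(\Gamma)$ with positive probability
for some $\gamma>0$ and $p>1$, then $u\equiv0$.
\end{theorem}

For one Wiener process and $\Gamma=\R^n\setminus\{0\}$, condition (a) only asks
that $\nabla G\neq0$ almost everywhere. If the gradients span $\R^n$, then
$\Gamma$ may be arbitrarily thin. If all the $G_j$ are constant, the noise merely
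multiplies the solution by a phase, and the theorem fails. The order $R\log R$
cannot be improved, for example when $G=\cos x_1$; see Lemma \ref{lem:upper}.

For spatially homogeneous noise we determine the exact threshold, in the mean
square formulation of \cite{FZ}. It does not depend on the potential or on the
intensity of the noise.

\begin{theorem}\label{th:sharp}
Let Assumption \ref{as} hold, and suppose that
\begin{equation}\label{eq:hom}
\sum_jG_j(x)G_j(y)=\int_{\R^n}e^{ik\cdot(x-y)}\,\nu(dk)
\end{equation}
for a finite positive symmetric measure $\nu$, with
$\kappa:=\sup\{|k|:k\in\supp\nu\}\in(0,\infty]$. Let $a>0$. If
\begin{equation}\label{eq:weight}
\E\big\|e^{a|x|\log(1+|x|)}u(T)\big\|^2<\infty
\end{equation}
and $4a\kappa T>1$, then $u\equiv0$. If $4a\kappa T\le1$, then \eqref{eq:weight}
holds for $V=0$ and $u_0=e^{-|x|^2}$.
\end{theorem}

Our last result is local, and it covers the nonlinear equation
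\begin{equation}\label{eq:NLS}
du=i\big(\Delta u+Vu+\cN(|u|^2)u\big)\,dt+i\sum_{j=1}^mG_ju\circ dW_j ,
\end{equation}
where $\cN$ is a polynomial and the $G_j\in C^\infty_b$ are real
(cf.\ \cite{dBD}). We work in $H^r(\R^n)$. Either $\cN=0$ and $r=0$, or $r>n/2$
is an integer and $V$ has bounded $x$-derivatives up to order $r$. As in
\cite{BRZ}, the equation is solved path by path. Given a continuous path
$\omega$ in $\R^m$ with $\omega(0)=0$, put $Y=\sum_j\omega_j(t)G_j(x)$ and
$u=e^{iY}v$, where $v$ is the maximal $H^r$ solution of
\begin{equation}\label{eq:gauge}
\partial_tv=i\big((\nabla+i\nabla Y)^2v+Vv+\cN(|v|^2)v\big),\qquad v(0)=u_0 .
\end{equation}
For $\omega=W$ and $\cN=0$, \Ito's formula shows that this is the solution of
Definition \ref{def}.

\begin{theorem}\label{th:ucp}
Suppose that the Lie algebra generated by the vector fields
$\nabla G_1,\dots,\nabla G_m$ has rank $n$ at every point of a connected open set
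of full measure. Let $u$ and $\wt u$ be the solutions of \eqref{eq:NLS} with
different deterministic data in $H^r(\R^n)$. Then, almost surely on the event
that both exist on $[0,T]$,
\[
u(T,x)\ne\wt u(T,x)\quad\text{for almost every }x\in\R^n .
\]
\end{theorem}

The hypothesis holds for the family $\cos x_l,\sin x_l$, $1\le l\le n$, and in
dimension one for the single function $\tanh x$. The deterministic theorems of
\cite{IK,KPV03} require the two solutions to agree on a half-space, or on a
larger set, at two times. Here any set of positive measure at one time suffices.

We do not use Carleman estimates for \eqref{eq:main}. A large increment $\Lambda$
of $W_j$ over a short time multiplies the solution by $e^{i\Lambda G_j}$, and
dispersion then carries a fixed part of the mass to distance of order $\Lambda$.
Such an increment is very unlikely. However, the solution is an entire function
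of exponential type in $\Lambda$, and this carries the information back to
typical increments at the cost $e^{-C\Lambda\log\Lambda}$.

Several ingredients have a history. Analyticity and controllability were combined
in \cite{AKSS} to prove absolute continuity of laws for randomly forced
equations. Short strong pulses are used in the bilinear control of \Sch\
equations \cite{BP,DN}. The description of homogeneous white noise by random
momentum jumps is classical in quantum theory \cite{FLM,Holevo}. The rate
$|x|\log|x|$ also appears, at two times and for a different reason, on the
lattice \cite{FV,JLMP}.

We do not find the best constant in the almost sure bound \eqref{eq:lower}, and
we do not prove \eqref{eq:lower} for the nonlinear equation. Data and potentials
that are random but independent of $W$ are covered in Theorems \ref{th:main} and
\ref{th:ucp} by conditioning. For general adapted potentials Theorem
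\ref{th:main} is false; see Remark \ref{rem:adapted}.

Section 2 collects estimates on the motion of the mass. In Section 3 we study the
dependence of the solution on the noise. The three theorems are proved in
Section 4.

\section{Preliminary estimates}

We shall use the identity
\begin{equation}\label{eq:boost}
\big(e^{-is\Delta}e^{i\eta\cdot x}e^{is\Delta}f\big)(x)
=e^{i\eta\cdot x+is|\eta|^2}f(x+2s\eta),\qquad s\in\R,\ \eta\in\R^n,
\end{equation}
which is checked on plane waves.

\begin{lemma}[Energy identity]\label{lem:energy}
Let $f$ be a solution of $df=(i\Delta f+F)\,dt+i\sum_jG_jf\circ dW_j$, where $F$
is progressively measurable with paths in $L^1(0,T;L^2)$. Let $B$ be a bounded
self-adjoint operator and $A(t)=e^{-i(T-t)\Delta}Be^{i(T-t)\Delta}$. Then
\begin{equation}\label{eq:ito}
d(Af,f)=2\re(AF,f)\,dt-\frac12\sum_j([G_j,[G_j,A]]f,f)\,dt
+i\sum_j([A,G_j]f,f)\,dW_j .
\end{equation}
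In particular $d\|f\|^2=2\re(F,f)\,dt$, and a solution of \eqref{eq:main}
satisfies, almost surely,
\begin{equation}\label{eq:mass}
e^{-M(t-s)}\|u(s)\|\le\|u(t)\|\le e^{M(t-s)}\|u(s)\|,\qquad 0\le s\le t\le T .
\end{equation}
This remains true, with the same $M$, when a bounded real function is added to
$V$.
\end{lemma}

\begin{proof}
The process $v=e^{i(T-t)\Delta}f$ is an $L^2$-valued \Ito\ process, and
$(Af,f)=(Bv,v)$. \Ito's formula gives the stated martingale part and the drift
\[
2\re(AF,f)-\re(Aqf,f)+\sum_j(AG_jf,G_jf),
\]
which is the drift in \eqref{eq:ito}. For the other claims take $B=I$.
\end{proof}

We now add a pulse to the potential. Normalize $\|u_0\|=1$. Fix $t_0\in(0,T)$ and
a function $g=\sum_jc_jG_j$, where $c$ is a real unit vector with finitely many
nonzero entries. For $\Lambda\ge2$ so large that $t_1:=t_0+\Lambda^{-4}<T$, set
\begin{equation}\label{eq:pulse}
\tau=T-t_0,\qquad h=\Lambda^4\one_{[t_0,t_1]},\qquad\theta(t)=\int_0^th(s)\,ds .
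\end{equation}
For $z\in\C$, let $u^z$ be the solution of \eqref{eq:main} with $V$ replaced by
$V+zh(t)g(x)$. It depends on $\Lambda$ through $h$, and $u^z=u$ on $[0,t_0]$.

\begin{lemma}[Escape of mass]\label{lem:escape}
Suppose that $G$ is Lipschitz. Let $\chi\in C^\infty_c(\R^n)$ with
$0\le\chi\le1$, and let $\Pi(s)=\sum_lb_le^{iy_ls}$ be a finite sum with
$b_l\in\C$ and $y_l\in\R$. Put $w^\Lambda=\sum_lb_lu^{\Lambda+y_l}$ and
$f=\Pi(g)u(t_0)$. Then, almost surely, as $\Lambda\to\infty$ along the powers of
two,
\begin{equation}\label{eq:escape}
\liminf\int\chi(x/\Lambda)|w^\Lambda(T)|^2\,dx\ge
\int\chi(2\tau\nabla g)|f|^2\,dx-2M\tau e^{2M\tau}\|f\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:mass}, the norms of $u^{\Lambda+y_l}$ and $w^\Lambda$ are bounded by
a deterministic constant independent of $\Lambda$. Note also that random
variables with second moments $O(\Lambda^{-2})$ tend to zero almost surely along
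the powers of two.

We first claim that, almost surely,
\begin{equation}\label{eq:kick}
e^{-i\Lambda g}w^\Lambda(t_1)\to f\quad\text{in }L^2 .
\end{equation}
Let $\lambda=\Lambda+y_l$, and let $g_\Lambda$ be a mollification of $g$ at scale
$\Lambda^{-2}$, so that $|g-g_\Lambda|\le C\Lambda^{-2}$,
$|\nabla g_\Lambda|\le C$ and $|\Delta g_\Lambda|\le C\Lambda^2$. For
$\phi\in C_c^\infty$ put $\psi(t)=e^{i\lambda\theta(t)g_\Lambda}\phi$. Then
$\|\Delta\psi\|\le C\Lambda^3$, and on $[t_0,t_1]$
\[
d(u^\lambda,\psi)=\Big[i(u^\lambda,\Delta\psi)
+\big((iV-\tfrac12q)u^\lambda,\psi\big)
+i\lambda h\big((g-g_\Lambda)u^\lambda,\psi\big)\Big]dt
+i\sum_j(G_ju^\lambda,\psi)\,dW_j .
\]
The integral of the drift over $[t_0,t_1]$ is $O(\Lambda^{-1})$, and the
stochastic integral has second moment $O(\Lambda^{-4})$. Moreover
$\|\psi(t_1)-e^{i\lambda g}\phi\|\le C\Lambda^{-1}$. Letting $\phi$ run through a
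countable dense set, we see that almost surely $e^{-i\lambda g}u^\lambda(t_1)$
converges weakly to $u(t_0)$. The norms converge by \eqref{eq:mass}, so the
convergence is strong. Summing over $l$ gives \eqref{eq:kick}.

On $[t_1,T]$ the process $w^\Lambda$ solves \eqref{eq:main}. We apply Lemma
\ref{lem:energy} to it, with $B$ the multiplication by $\chi(x/\Lambda)$. Write
$\chi(x)=\int\mu(\eta)e^{i\eta\cdot x}d\eta$ with $\mu$ in the Schwartz class. By
\eqref{eq:boost}, $A(t)=\int\mu(\eta)A_\eta(t)\,d\eta$, where
\[
A_\eta(t)\phi(x)=e^{i\eta\cdot x/\Lambda+i(T-t)|\eta|^2/\Lambda^2}\phi(x+d),
\qquad d=2(T-t)\eta/\Lambda .
\]
These operators are unitary, and
\[
[A_\eta,G_j]=\big(G_j(\cdot+d)-G_j\big)A_\eta,\qquad
[G_j,[G_j,A_\eta]]=\big(G_j(\cdot+d)-G_j\big)^2A_\eta .
\]
Since $\sum_j|G_j(x+d)-G_j(x)|^2\le C|\eta|^2\Lambda^{-2}$, the double commutator
term in \eqref{eq:ito} is $O(\Lambda^{-2})$, and the stochastic integral over
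$[t_1,T]$ has second moment $O(\Lambda^{-2})$. The remaining term has
$F=iVw^\Lambda$ and $\|A\|\le1$. Hence, by \eqref{eq:mass} and \eqref{eq:kick},
almost surely
\begin{equation}\label{eq:flight}
\int\chi(x/\Lambda)|w^\Lambda(T)|^2\,dx\ge
\big(A(t_1)e^{i\Lambda g}f,e^{i\Lambda g}f\big)-2M\tau e^{2M\tau}\|f\|^2-o(1).
\end{equation}

Finally, take $t=t_1$ in the definition of $d$. Then
$\Lambda(g(x+d)-g(x))\to2\tau\eta\cdot\nabla g(x)$ wherever $g$ is
differentiable, that is, almost everywhere. Translations are continuous in
$L^2$, so
\[
\big(A_\eta(t_1)e^{i\Lambda g}f,e^{i\Lambda g}f\big)\to
\int e^{2i\tau\eta\cdot\nabla g}|f|^2\,dx .
\]
Integrating against $\mu$ and using \eqref{eq:flight}, we obtain
\eqref{eq:escape}.
\end{proof}

The potential term in \eqref{eq:escape} forces $\tau$ to be small. To reach the
sharp constant we need a substitute that holds on the whole time interval. The
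next lemma is deterministic. It is in the spirit of the compactness results of
\cite{BMS}, but the potential is an arbitrary bounded function of $(t,x)$.

\begin{lemma}[Uniform localization]\label{lem:tight}
Given $u_0\ne0$, $M$ and $T$, there are $\rho,c_0>0$ with the following property.
For every measurable $V$ with $\|V\|_\infty\le M$, the solution of
$\partial_tw=i(\Delta w+Vw)$, $w(0)=u_0$, satisfies
$\int_{B_\rho}|w(T)|^2\,dx\ge c_0$.
\end{lemma}

\begin{proof}
Since $\|w(T)\|\ge e^{-MT}\|u_0\|$, it suffices to show that
$\|\one_{|x|>\rho}w(T)\|\to0$ as $\rho\to\infty$, uniformly in $V$. Write
$w=\sum_lw_l$, where
\[
w_0(t)=e^{it\Delta}u_0,\qquad
w_{l+1}(t)=i\int_0^te^{i(t-s)\Delta}Vw_l(s)\,ds .
\]
As $\|w_l(t)\|\le(MT)^l\|u_0\|/l!$, it is enough to prove that, for each $l$,
$\epsilon_l(\rho):=\sup_{V,t}\|\one_{|x|>\rho}w_l(t)\|$ tends to zero. For $l=0$
this holds because the orbit is compact.

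For $R>0$ define $K:L^2(\R^n)\to L^2((0,T)\times\R^n)$ by
$K\phi(s)=\one_{B_R}e^{-is\Delta}\phi$. The operator $KK^*$ has the
operator-valued kernel $\one_{B_R}e^{-i(s-s')\Delta}\one_{B_R}$. Its part with
$|s-s'|<\delta$ has norm at most $2\delta$. The remaining part has a bounded
scalar kernel supported in a bounded set, so it is Hilbert--Schmidt. Therefore
$K$ is compact, and $\|K\one_{|x|>\rho}\|\to0$ as $\rho\to\infty$. Splitting
$w_l$ at $|x|=R$ and using duality for the inner part, we get
\[
\epsilon_{l+1}(\rho)\le MT\epsilon_l(R)
+M\sqrt T\,e^{MT}\|u_0\|\,\|K\one_{|x|>\rho}\| .
\]
Let $\rho\to\infty$ and then $R\to\infty$ to complete the induction.
\end{proof}

We close the section with the solutions that show the optimality of our results.

\begin{lemma}[Upper bound]\label{lem:upper}
Suppose that $V=0$, $u_0=e^{-|x|^2}$, and that the Fourier transform of every
$G_j$ is supported in $\{|\xi|\le\kappa\}$, where $0<\kappa<\infty$. Then
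\eqref{eq:weight} holds with $a=1/(4\kappa T)$.
\end{lemma}

\begin{proof}
A bounded function $g$ with spectrum in $\{|\xi|\le\kappa\}$ is entire and
satisfies $|g(x+iy)|\le e^{\kappa|y|}\|g\|_\infty$. Applying this to linear
combinations of the $G_j$ gives
\[
|q(x+iy)|\le\sum_j|G_j(x+iy)|^2\le Ce^{2\kappa|y|}.
\]
Put $s=T-t$, $v=e^{is\Delta}u$, $\wt G_j=e^{is\Delta}G_je^{-is\Delta}$ and
$\wt q=e^{is\Delta}qe^{-is\Delta}$. Then
$dv=-\frac12\wt qv\,dt+i\sum_j\wt G_jv\,dW_j$. By \eqref{eq:boost},
\[
e^{\lambda\cdot x}\wt G_je^{-\lambda\cdot x}
=e^{is\Delta}G_j(\cdot-2is\lambda)e^{-is\Delta}
\]
for $\lambda\in i\R^n$. Tested between functions in $C_c^\infty$, both sides are
entire in $\lambda$, so the identity also holds for $\lambda\in\R^n$. The same is
true for $q$. With $\|f\|_\lambda=\|e^{\lambda\cdot x}f\|$, it follows that
\[
\sum_j\|\wt G_jf\|_\lambda^2\le Ce^{4\kappa s|\lambda|}\|f\|_\lambda^2,\qquad
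\|\wt qf\|_\lambda\le Ce^{4\kappa s|\lambda|}\|f\|_\lambda .
\]
Thus the equation for $v$ can be solved in the space
$\{f\in L^2:\|f\|_\lambda<\infty\}$. Since $v(0)$ is a Gaussian, \Ito's formula
and Gronwall's inequality give
\[
\E\|u(T)\|_\lambda^2\le
\exp\big(C|\lambda|^2+C|\lambda|^{-1}e^{4\kappa T|\lambda|}\big),
\qquad|\lambda|\ge1 .
\]
Given $x_0$ with $R=|x_0|$ large, choose $\lambda$ in the direction of $x_0$ with
$e^{4\kappa T|\lambda|}=R\log R$. Then
\[
\E\int_{|x-x_0|<1}|u(T)|^2\,dx\le
\exp\Big(-\frac{R\log R+R\log\log R}{2\kappa T}+CR\Big).
\]
Summing over a fine lattice of points $x_0$ proves the lemma.
\end{proof}

\section{Analytic dependence on the noise}

In \cite{EKPV08,FZ}, smallness is propagated by logarithmic convexity in time.
Here it is propagated along lines in Wiener space. We need Cartan's estimate
\cite[Lecture 11, Theorem 4]{Levin}:

\textit{There is an absolute constant $C_*$ with the following property. Let $f$
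be entire, $f(0)=1$, and $|f|\le e^N$ on $\{|\zeta|\le2eR\}$. For $0<\eta<1$ one
has $\log|f|\ge-N\log(C_*/\eta)$ on $\{|\zeta|\le R\}$, outside a family of discs
whose radii add up to at most $\eta R$.}

\begin{lemma}[Propagation of smallness]\label{lem:small}
Let $\|u_0\|=1$, and let $u^z$ be defined as after \eqref{eq:pulse}. There is
$C_0=C_0(M,T,\|g\|_\infty)$ such that, for every Borel set $E\subset\R^n$ and
every $\lambda\in[0,2\Lambda]$,
\[
\bP\Big(\|u(T)\|_{L^2(E)}\le e^{-C_0\Lambda\log\Lambda}\ \text{ and }\
\|u^\lambda(T)\|_{L^2(E)}\ge e^{-\Lambda}\Big)\le5\Lambda^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $u_{(0)}=u$. For $l\ge1$, let $u_{(l)}$ solve \eqref{eq:main} with zero
initial value and the additional forcing term $ihgu_{(l-1)}$. Lemma
\ref{lem:energy} and induction give, almost surely,
\[
\|u_{(l)}(t)\|\le e^{Mt}\big(\|g\|_\infty\theta(t)\big)^l/l! .
\]
By uniqueness, $\sum_lz^lu_{(l)}$ is a version of $u^z$. With this version,
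$F(z)=\one_Eu^z(T)$ is almost surely an entire $L^2$-valued function, and
\begin{equation}\label{eq:type}
\|F(z)\|\le e^{MT+\|g\|_\infty|z|}.
\end{equation}

For $y\in J:=[0,\Lambda^{-2}]$ consider the event
\[
\cB_y=\big\{\|F(y)\|\le e^{-C_0\Lambda\log\Lambda},\
\|F(\lambda+y)\|\ge e^{-\Lambda}\big\}.
\]
We have to estimate $\bP(\cB_0)$. For real $z$, the process $u^{z+y}$ solves the
equation of $u^z$ with $W$ replaced by $W+y\theta c$. By uniqueness and the
Cameron--Martin formula, $\bP(\cB_y)=\E[D_y\one_{\cB_0}]$, where
\[
D_y=\exp\big(y\Lambda^4c\cdot(W(t_1)-W(t_0))-y^2\Lambda^4/2\big).
\]
Since $\E D_y^{-1}=e^{y^2\Lambda^4}\le e$, the Cauchy--Schwarz inequality gives
$\bP(\cB_0)^2\le e\,\bP(\cB_y)$. Averaging over $y$, we find
\begin{equation}\label{eq:avg}
\bP(\cB_0)^2\le e\Lambda^2\,\E|\mathcal Y|,\qquad
\mathcal Y(\omega)=\{y\in J:\omega\in\cB_y\}.
\end{equation}

Fix $\omega$ for which \eqref{eq:type} holds and $\mathcal Y$ is not empty. Pick
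$y_0\in\mathcal Y$, and let
\[
f(\zeta)=\frac{\big(F(\lambda+y_0+\zeta),F(\lambda+y_0)\big)}
{\|F(\lambda+y_0)\|^2}.
\]
Then $f(0)=1$, and $|f|\le e^{C\Lambda}$ for $|\zeta|\le6e\Lambda$ by
\eqref{eq:type}. Cartan's estimate with $R=3\Lambda$ and $\eta=\Lambda^{-4}$
shows that $|f|\ge e^{-C_1\Lambda\log\Lambda}$ on $[-3\Lambda,3\Lambda]$, outside
a set of measure at most $6\Lambda^{-3}$. Here $C_1$ depends only on $M$, $T$ and
$\|g\|_\infty$. On the other hand, every $y\in\mathcal Y$ satisfies
\[
|f(y-\lambda-y_0)|\le e^{\Lambda-C_0\Lambda\log\Lambda}.
\]
With $C_0=C_1+2$ we conclude that $|\mathcal Y|\le6\Lambda^{-3}$. The lemma now
follows from \eqref{eq:avg}.
\end{proof}

For the nonlinear equation the dependence is only real analytic, which is enough
to propagate zeros. We recall a standard consequence of the energy method. Let
$\mu\in\R$, and let $\Theta$ and $Q$ be real and continuous in time with values
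in $C^\infty_b$. Then the operator
\begin{equation}\label{eq:linear}
i\mu\Delta-2\nabla\Theta\cdot\nabla-\Delta\Theta-iQ
\end{equation}
generates a propagator that is unitary on $L^2$ and strongly continuous on each
$H^r$. Its norm on $H^r$ is controlled by finitely many derivatives of $\Theta$
and $Q$, independently of $\mu$. This applies to $i(\nabla+i\nabla Y)^2$. By
Duhamel's formula, \eqref{eq:gauge} is then locally well posed in $H^r$ in both
time directions, and its solution continues as long as the $H^r$ norm stays
bounded.

In the setting of Theorem \ref{th:ucp}, let $\cU$ be the open set of paths
$\omega$ for which both solutions exist on $[0,T]$. For $\omega\in\cU$ put
\[
\cD(\omega)=u(T)-\wt u(T)\in L^2(\R^n).
\]
This is a continuous function of $\omega$.

\begin{lemma}[Propagation of zeros]\label{lem:zeros}
Let $\beta:[0,T]\to\R^m$ be Lipschitz with $\beta(0)=0$. The following holds for
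almost every $\omega$ with respect to Wiener measure. If $\omega+z\beta\in\cU$
for all $z\in[0,1]$, then $\cD(\omega+\beta)=0$ almost everywhere on
$\{x:\cD(\omega)(x)=0\}$.
\end{lemma}

\begin{proof}
Fix any path $\omega$. Replacing $\omega$ by $\omega+z\beta$ changes $u$ in the
same way as replacing $V$ by $V+z\sum_j\dot\beta_jG_j$. If $U$ is the propagator
of $i(\nabla+i\nabla Y)^2$ for the fixed path $\omega$, the resulting equation is
\[
v(t)=U(t,0)u_0+i\int_0^tU(t,s)\Big(V+z\sum_j\dot\beta_jG_j+\cN(|v|^2)\Big)v\,ds .
\]
It is polynomial in $(z,v)$ on the real Banach space $\R\times C([0,T];H^r)$. Its
linearization in $v$ is a linear Volterra equation, and hence is invertible. By
the analytic implicit function theorem, $F(z)=\cD(\omega+z\beta)$ is a real
analytic $L^2$-valued function on each component $I$ of
$\{z\in\R:\omega+z\beta\in\cU\}$.

A power series that converges absolutely in $L^2$ converges absolutely at almost
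every $x$. So $F$ has a jointly measurable version $F(z,x)$ that is analytic in
$z\in I$ for almost every $x$. The set
\[
\{(z,x)\in I\times\R^n:F(z,x)=0,\ F(\cdot,x)\not\equiv0\}
\]
meets almost every line $I\times\{x\}$ in a countable set, so it has measure
zero. Thus, for almost every $z\in I$, we have $F(\cdot,x)\equiv0$ on $I$ for
almost every zero $x$ of $F(z,\cdot)$.

Let $\cB$ be the set of paths for which the statement of the lemma fails. We have
shown that $\{z:\omega+z\beta\in\cB\}$ is a null set for every $\omega$. By
Fubini's theorem, $\bP(W+z\beta\in\cB)=0$ for some $z$. The laws of $W+z\beta$
and $W$ are equivalent, so $\bP(W\in\cB)=0$.
\end{proof}

\section{Proof of main results}

In case (b) of Theorem \ref{th:main} we use the following deterministic result,
a special case of the theorems of Tataru \cite{Tataru} and Robbiano and Zuily
\cite{RZ}. Let $V\in L^\infty(\R^n)$, let $I$ be an open interval, and let
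$v\in C(I;L^2)$ solve $\partial_tv=i(\Delta v+Vv)$. If $v$ vanishes on
$I\times\mathcal O$ for a nonempty open set $\mathcal O$, then $v\equiv0$.
(Mollification in $t$ reduces this to solutions in $C^\infty(I;H^2)$.)

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume $\|u_0\|=1$. Choose functions $\chi_k\in C^\infty_c(\Gamma)$ with
$0\le\chi_k\le1$ that increase to $\one_\Gamma$. We consider the countably many
quadruples $(g,t_0,\Pi,k)$ in which the unit vector $c$ defining $g$ is a multiple
of a rational vector, $t_0$ is rational, and $\Pi$ has rational frequencies and
complex rational coefficients. We call such a quadruple \emph{favourable} for a
given outcome if $f=\Pi(g)u(t_0)$ satisfies
\begin{equation}\label{eq:fav}
\int\chi_k(\nabla g)|f|^2\,dx>2M\tau e^{2M\tau}\|f\|^2 .
\end{equation}

Fix a quadruple, and let $\chi=\chi_k(\cdot/2\tau)$ and $K=\supp\chi$. This is a
compact subset of $\Gamma$. Apply Lemma \ref{lem:small} with $E=\Lambda K$ and
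$\lambda=\Lambda+y_l$. By the Borel--Cantelli lemma, almost surely, for all large
powers of two $\Lambda$,
\begin{equation}\label{eq:impl}
\max_l\|u^{\Lambda+y_l}(T)\|_{L^2(\Lambda K)}\ge e^{-\Lambda}
\ \Longrightarrow\
\|u(T)\|_{L^2(\Lambda K)}>e^{-C_0\Lambda\log\Lambda}.
\end{equation}
On the event that the quadruple is favourable, Lemma \ref{lem:escape} shows that
$\|w^\Lambda(T)\|_{L^2(\Lambda K)}$ stays bounded below, almost surely. So the
left side of \eqref{eq:impl} holds for all large $\Lambda$. Let
$\varrho=\min_K|x|>0$. Given a large $R$, take the power of two with
$R\le\varrho\Lambda<2R$. Then $\Lambda K\subset\Gamma\setminus B_R$, and
\eqref{eq:lower} follows. It remains to show that a favourable quadruple exists
almost surely.

Assume (a). Since $\Gamma$ is an open cone, the sets $\{x:\nabla g(x)\in\Gamma\}$,
with $g$ in our countable family, cover $\R^n$ up to a null set. By
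\eqref{eq:mass}, $u(T)\ne0$. Hence $\int\chi_k(\nabla g)|u(T)|^2dx>0$ for some
$g$ and $k$. The paths of $u$ are continuous in $L^2$, so \eqref{eq:fav} holds
with $\Pi=1$ when $t_0$ is close to $T$.

Assume (b). Fix $\tau_0\in(0,T)$ with $2M\tau_0e^{2M\tau_0}<1/2$, and let
$I=(T-\tau_0,T)$. Suppose first that $u(t)\nabla G_j=0$ for all $j$ and all
$t\in I$. Let $Y=\sum_jW_jG_j$ and $v=e^{-iY}u$. Then $v\nabla Y=0$ for $t\in I$.
Also $v\Delta Y=0$, because $\Delta Y=0$ almost everywhere on $\{\nabla Y=0\}$.
Since
\[
(\nabla+i\nabla Y)^2v=\Delta v+2i\dv(v\nabla Y)-iv\Delta Y-|\nabla Y|^2v,
\]
equation \eqref{eq:gauge} reduces to $\partial_tv=i(\Delta v+Vv)$ on $I$. For
some $j$ the open set $\{\nabla G_j\ne0\}$ is nonempty, and $v$ vanishes there.
So $v\equiv0$ on $I$, which contradicts \eqref{eq:mass}.

Therefore, almost surely, there are $g=G_j$ and a rational $t_0\in I$ such that
$f_1:=\one_{\{\nabla g\ne0\}}u(t_0)$ is not zero. By Sard's theorem, the set $S$
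of critical values of $g$ is null. Hence $g^{-1}(S)\cap\{\nabla g\ne0\}$ is null,
and
\[
f_1=\one_{\R\setminus S}(g)\,u(t_0)\quad\text{almost everywhere}.
\]
The image of the measure $|u(t_0)|^2dx$ under $g$ is finite and compactly
supported, so our trigonometric sums $\Pi$ are dense in its $L^2$ space. Thus
$\Pi(g)u(t_0)$ can be made arbitrarily close to $f_1$ in $L^2$. Since
$\int\chi_k(\nabla g)|f_1|^2dx\to\|f_1\|^2$ as $k\to\infty$, inequality
\eqref{eq:fav} holds for suitable $k$ and $\Pi$.

This proves \eqref{eq:lower}. If $e^{\gamma|x|^p}u(T)\in L^2(\Gamma)$, the left
side of \eqref{eq:lower} is $O(e^{-\gamma R^p})$. For $p>1$ this is incompatible
with \eqref{eq:lower}, which gives the last assertion.
\end{proof}

\begin{remark}
Suppose that $G$ has $m<\infty$ members, that $\sum_j|\nabla G_j|$ is bounded
below by a positive constant, and that $\Gamma=\R^n\setminus\{0\}$. Then $C$ in
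\eqref{eq:lower} can be taken to depend only on $G$, $M$ and $T$. Indeed, we can
fix $k$ with $\sum_j\chi_k(\nabla G_j)\ge1/2$ and $t_0$ with
$2M\tau e^{2M\tau}<1/(2m)$. Then one of the quadruples $(G_j,t_0,1,k)$ is
favourable.
\end{remark}

\begin{remark}\label{rem:adapted}
A potential that is allowed to react to the noise can cancel its effect. Let
$G=(1+|x|^2)^{-1}$ and $w=e^{it\Delta}e^{-|x|^2}$. Then $u=e^{iGW}w$ has Gaussian
decay at all times. It solves \eqref{eq:main} with
\[
V=W^2|\nabla G|^2-iW\Delta G-2iW\,\nabla G\cdot\nabla w/w,
\]
which is adapted and almost surely bounded.
\end{remark}

We turn to homogeneous noise. Let $L$ be the compound Poisson process with L\'evy
measure $\nu$, and let
\[
X_t=2\int_0^tL_s\,ds .
\]
This is the position of a classical particle whose momentum jumps according to
$\nu$. The next lemma says that no bounded potential can make the averaged tail
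of $|u(T)|^2$ thinner than the tail of $X_T$.

\begin{lemma}\label{lem:poisson}
Assume \eqref{eq:hom} and $u_0\ne0$. With $\rho$ and $c_0$ as in Lemma
\ref{lem:tight}, every continuous function $\Psi\ge0$ satisfies
\[
\E\int\Psi|u(T)|^2\,dx\ge c_0\,\E\inf_{|y|\le\rho}\Psi(X_T+y).
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\Psi$ is bounded. By \eqref{eq:hom},
$q$ is the constant $\nu(\R^n)$. Let $U(t,s)$ be the propagator of
$i(\Delta+V)$. Then
\[
u(t)=e^{-qt/2}U(t,0)u_0+i\sum_j\int_0^te^{-q(t-s)/2}U(t,s)G_ju(s)\,dW_j .
\]
Iterating gives the Wiener chaos expansion of $u(T)$, because $U$ is
deterministic. Its terms are orthogonal, so
\[
\E\int\Psi|u(T)|^2dx=e^{-qT}\sum_{N\ge0}\int_{0<s_1<\dots<s_N<T}
\sum_{j_1,\dots,j_N}
\big\|\Psi^{1/2}U(T,s_N)G_{j_N}\cdots G_{j_1}U(s_1,0)u_0\big\|^2\,ds ,
\]
where the propagator $U(s_{l+1},s_l)$ stands between $G_{j_{l+1}}$ and $G_{j_l}$.
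For $f,\phi\in L^2$, hypothesis \eqref{eq:hom} gives
\begin{equation}\label{eq:spec}
\sum_j|(G_jf,\phi)|^2=\int|(e^{ik\cdot x}f,\phi)|^2\,\nu(dk).
\end{equation}
Given a bounded operator $B$, take $\phi=B^*e_l$ and sum over an orthonormal
basis $(e_l)$. This yields
$\sum_j\|BG_jf\|^2=\int\|Be^{ik\cdot x}f\|^2\nu(dk)$. We use this identity for
each index $j_l$ in turn, and obtain
\[
\E\int\Psi|u(T)|^2\,dx=\E\int\Psi|\psi(T)|^2\,dx .
\]
Here $\psi$ starts from $u_0$, evolves by $U$ between the jumps of $L$, and is
multiplied by $e^{ik\cdot x}$ whenever $L$ jumps by $k$.

Now apply the Galilean transformation
\[
\psi(t,x)=\exp\Big(iL_t\cdot x-i\int_0^t|L_s|^2ds\Big)\,w(t,x-X_t).
\]
The function $w$ has no jumps, and it solves
$\partial_tw=i(\Delta w+V(t,x+X_t)w)$ with $w(0)=u_0$. For every path of $L$ this
potential is bounded by $M$. So Lemma \ref{lem:tight} gives
\[
\int\Psi|\psi(T)|^2\,dx=\int\Psi(X_T+y)|w(T,y)|^2\,dy
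\ge c_0\inf_{|y|\le\rho}\Psi(X_T+y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Let $4a\kappa T>1$ and $u_0\ne0$. Choose $\kappa'\in(0,\kappa)$ and
$\delta\in(0,T)$ with $4a\kappa'(T-\delta)>1$. There is a unit vector $e$ such
that $\nu_0:=\nu\{k:k\cdot e>\kappa'\}>0$. Consider the event that $L$ has
exactly $N$ jumps in $[0,T]$, that all of them occur before time $\delta$, and
that all of them satisfy $k\cdot e>\kappa'$. Its probability is
$e^{-qT}(\delta\nu_0)^N/N!$, and on it $|X_T|\ge2\kappa'(T-\delta)N$. Lemma
\ref{lem:poisson} with $\Psi=e^{2a|x|\log(1+|x|)}$ gives, for large $N$,
\[
\E\big\|e^{a|x|\log(1+|x|)}u(T)\big\|^2\ge
\exp\Big(\big(4a\kappa'(T-\delta)-1\big)N\log N-CN\Big).
\]
The right side tends to infinity with $N$, so \eqref{eq:weight} fails.

If $4a\kappa T\le1$, then $\kappa<\infty$. By \eqref{eq:hom},
$\sum_j|\int G_j\phi\,dx|^2=\int|\int e^{ik\cdot x}\phi\,dx|^2\nu(dk)$ for every
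Schwartz function $\phi$. Hence the Fourier transform of each $G_j$ is supported
in $\supp\nu$, and Lemma \ref{lem:upper} applies.
\end{proof}

\begin{remark}
A single jump $k$ before time $T/2$ gives $|X_T|\ge T|k|$. So if $\nu$ has no
exponential moment, Lemma \ref{lem:poisson} shows that
$\E\|e^{\gamma|x|}u(T)\|^2<\infty$ for one $\gamma>0$ already forces $u\equiv0$.
\end{remark}

For the last theorem we place the pulse at the very end of the time interval. In
the limit it moves the solution by a diffeomorphism. We use the notation of
Lemma \ref{lem:zeros}.

\begin{lemma}\label{lem:wkb}
Let $g=G_j$. For $|\delta|$ small there are diffeomorphisms $\Phi_\delta$ of
$\R^n$, with $\Phi_\delta(x)=x+\delta\nabla g(x)+O(\delta^2)$ in $C^1_b$, such
that the following holds. Let
\[
\beta_\Lambda(t)=\delta\Lambda^2(t-T+\Lambda^{-1})_+\,e_j ,
\]
where $e_j$ is the $j$th basis vector of $\R^m$, and let $\omega\in\cU$. For
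large $\Lambda$ we have $\omega+z\beta_\Lambda\in\cU$ for all $z\in[0,1]$.
Moreover, as $\Lambda\to\infty$,
\begin{equation}\label{eq:wkb}
|\cD(\omega+\beta_\Lambda)|\to
|\cD(\omega)\circ\Phi_\delta^{-1}|\,(\det\nabla\Phi_\delta^{-1})^{1/2}
\quad\text{in }L^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma\in[0,1]$ consider the characteristics
\[
\dot X=2\Xi,\qquad\dot\Xi=\delta\nabla g(X),\qquad X(0)=x,\quad\Xi(0)=0 .
\]
They satisfy $X(\sigma)=x+\delta\sigma^2\nabla g(x)+O(\delta^2)$ in $C^1_b$, so
$x\mapsto X(\sigma)$ is a diffeomorphism for small $|\delta|$. Hence the problem
\[
\partial_\sigma S+|\nabla S|^2=\delta g,\qquad S(0)=0,
\]
has a solution $S_\delta$ on $[0,1]$. It is bounded in $C^\infty_b$, uniformly
for small $|\delta|$, and $X$ is the flow of $2\nabla S_\delta$. We put
$\Phi_\delta(x)=X(1)$.

Let $t_0=T-\Lambda^{-1}$, $\sigma=\Lambda(t-t_0)$, $S=S_{z\delta}$ and
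$Y_0=\sum_l(\omega_l(t)-\omega_l(t_0))G_l$. Since $\omega$ is continuous,
$Y_0\to0$ in $C^\infty_b$ as $\Lambda\to\infty$, uniformly for $t\in[t_0,T]$. On
$[t_0,T]$, write the solution driven by $\omega+z\beta_\Lambda$ as
$e^{i(\Lambda S+Y_0)}b$. The terms of order $\Lambda^2$ cancel by the equation
for $S$, and we are left with
\begin{equation}\label{eq:amp}
\partial_\sigma b=\frac i\Lambda\Delta b-2\nabla\Theta\cdot\nabla b
-(\Delta\Theta)b-iQb+\frac i\Lambda\big(V+\cN(|b|^2)\big)b,
\end{equation}
where
\[
\Theta=S+\Lambda^{-1}Y_0,\qquad
Q=2\nabla S\cdot\nabla Y_0+\Lambda^{-1}|\nabla Y_0|^2 .
\]
The initial value is $b(0)=u(t_0)$, where $u$ is driven by $\omega$. It converges
to $u(T)$ in $H^r$.

The first four terms on the right of \eqref{eq:amp} form an operator of type
\eqref{eq:linear}. Its propagator $U_\Lambda$ is bounded on $H^r$, uniformly in
$\Lambda$ and $z$. On bounded subsets of $H^r$, the last term is
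$O(\Lambda^{-1})$ in $H^r$. By Duhamel's formula and a continuity argument, for
large $\Lambda$ and all $z\in[0,1]$, the solution $b$ exists on $[0,1]$, is
bounded in $H^r$, and satisfies $b(1)-U_\Lambda(1,0)u(T)\to0$ in $L^2$. The same
holds for $\wt u$. This proves the first assertion.

Now let $z=1$. An $H^2$ solution of the transport equation
\[
\partial_\sigma b_0+2\nabla S\cdot\nabla b_0+(\Delta S)b_0=0
\]
solves the equation of $U_\Lambda$ up to an error that tends to zero in $L^2$. By
unitarity and density, $U_\Lambda(1,0)$ converges strongly on $L^2$ to the
propagator of the transport equation, which is
$f\mapsto(f\circ\Phi_\delta^{-1})(\det\nabla\Phi_\delta^{-1})^{1/2}$. The two
solutions carry the same phase $e^{i(\Lambda S+Y_0)}$, so \eqref{eq:wkb} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ucp}]
Apply Lemma \ref{lem:zeros} to the countably many paths $\beta_\Lambda$ of Lemma
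\ref{lem:wkb} with $1\le j\le m$, $\delta$ small and rational, and $\Lambda>1/T$
an integer. Fix $\omega\in\cU$ outside the union of the exceptional sets, and let
$Z=\{x:\cD(\omega)(x)=0\}$.

For large $\Lambda$, the function $\cD(\omega+\beta_\Lambda)$ vanishes almost
everywhere on $Z$. By \eqref{eq:wkb}, so does
$\cD(\omega)\circ\Phi_\delta^{-1}$. In other words,
$\one_Z\circ\Phi_\delta\le\one_Z$ almost everywhere. For
$0\le\phi\in C^\infty_c$, a change of variables gives
\[
0\ge\int(\one_Z\circ\Phi_\delta-\one_Z)\phi\,dx
=-\delta\int_Z\dv(\phi\nabla G_j)\,dx+O(\delta^2).
\]
Letting $\delta\to0$ with both signs, we obtain
\[
\nabla G_j\cdot\nabla\one_Z=0\quad\text{in the sense of distributions},
\qquad1\le j\le m .
\]
Then $\one_Z$ is also annihilated by all iterated commutators of these vector
fields. By the rank hypothesis, $\nabla\one_Z=0$ on a connected open set of full
measure. So either $Z$ or its complement is a null set. In the second case
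$u(T)=\wt u(T)$, and uniqueness for \eqref{eq:gauge} backward in time gives
$u(0)=\wt u(0)$, contrary to the hypothesis. Hence $Z$ is a null set.
\end{proof}

\end{document}
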